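# Survival exponents for a quantum particle among random traps on $\mathbb Z^d$

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the Schrödinger evolution on $\mathbb Z^d$, $d\ge2$, with absorption at the sites of a Bernoulli random set. A Lifshitz-type argument from the physics literature predicts that the averaged survival probability decays like $\exp\{-ct^{d/(d+3)}\}$. We prove that this law fails in every dimension $d\ge2$, for every trap density and absorption rate. The correct exponent is $1/3$ for $d=2$ and $(d+2)/(d+8)$ for $d\ge4$. For $d=3$ we confine it to $[3/7,5/11]$. We also obtain almost-sure decay rates and show that the surviving mass lies on a sparse set of islands. The proof uses an island decomposition resembling that of Biskup, König and dos Santos for the parabolic Anderson model, with an observability inequality in place of positivity.

## 1. Introduction

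Motion among randomly placed traps has long served as a model problem for the influence of rare spatial fluctuations. The diffusive case is well understood: the averaged survival probability decays like $\exp\{-ct^{d/(d+2)}\}$, because the particle hides in a large ball that happens to be free of traps [DV79]. Much less is known when the motion is coherent, as it is for an exciton in a cold crystal or for light in an array of lossy waveguides. There the accepted decay law rests on a heuristic argument. We show that on the lattice this law is wrong in every dimension $d\ge2$, and we find the correct exponent in all of these dimensions except $d=3$.

The model is the Cauchy problem
$$
i\partial_t\psi=-\Delta\psi-i\Gamma 1_{\mathcal T}\psi,\qquad \psi(\cdot,0)=\delta_x. \tag{1.1}
$$
Here $\Gamma>0$ is the absorption rate, and the set of traps $\mathcal T\subset\mathbb Z^d$ contains each site independently with probability $p$. The discrete Laplacian is $\Delta=K-2d$, where $Kf(x)$ is the sum of $f$ over the neighbors of $x$. For any $T\subset\mathbb Z^d$ put
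$$
A_T:=iK-\Gamma1_T .
$$
Up to a phase, the solution of (1.1) is $e^{tA_{\mathcal T}}\delta_x$. The *survival probability* is
$$
S_x(t):=\|e^{tA_{\mathcal T}}\delta_x\|^2,
$$
where $\|\cdot\|$ is the norm of $\ell^2(\mathbb Z^d)$. It decreases in time because
$$
\operatorname{Re}\langle f,A_Tf\rangle=-\Gamma\|1_Tf\|^2. \tag{1.2}
$$

By (1.2), a mode lives long if it puts little mass on the traps. Arrangements of traps that permit this are rare, so a long lifetime must be weighed against the cost of finding such an arrangement. The same competition governs the parabolic Anderson model, but the tools available there are missing here. The operator $A_T$ is not normal, its semigroup is not positive, and adding traps can make a mode live *longer*.

This last effect decides the problem. The regions that give our lower bounds are thin needles along a main diagonal of the lattice, inside which traps alternate with free sites. The wave avoids these traps by destructive interference. Our upper bounds show that, for $d=2$ and $d\ge5$, no other arrangement does better by more than a constant factor in the exponent.

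## 2. Main results

We write Prob and $\mathbb E$ for probability and expectation with respect to $\mathcal T$. The symbol $|x|$ denotes the $\ell^1$-norm, and $Q_R:=[-R,R]^d\cap\mathbb Z^d$.

### 2.1 Assumptions and scales

The parameters $d\ge2$, $p\in(0,1)$ and $\Gamma\in(0,\infty)$ are arbitrary and fixed. Positive constants $c,C$ depend only on these parameters and, where it appears, on the initial law $\mu$. They may change from line to line. Define
$$
\theta:=\begin{cases}2,&d=2,\\ \frac{6}{d+2},&d\ge3,\end{cases}
\qquad\qquad
\alpha:=\frac1{1+\theta}=\begin{cases}\frac13,&d=2,\\ \frac{d+2}{d+8},&d\ge3.\end{cases}
$$
The smallest loss rate achievable with $n$ sites will be bounded, up to constants, above and below by
$$
\gamma_+(n):=n^{-\theta},\qquad
\gamma_-(n):=\begin{cases}n^{-\theta},&d=2\text{ or }d\ge5,\\ n^{-4/3},&d=3,\\ (n\ln n)^{-1},&d=4.\end{cases}
$$

### 2.2 Results: Annealed decay

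**Theorem 2.1 (Averaged survival probability).** *For all large $t$,*
$$
\mathbb E\,S_0(t)\ge e^{-Ct^\alpha}
$$
*and*
$$
\mathbb E\,S_0(t)\le\begin{cases}
e^{-ct^\alpha},&d=2\text{ or }d\ge5,\\
e^{-ct^{3/7}},&d=3,\\
e^{-c(t/\ln t)^{1/2}},&d=4.\end{cases}
$$

Since $\alpha<d/(d+3)$ for every $d\ge2$, the lower bound refutes the predicted law. The exponents compare as follows.

| $d$ | predicted | Theorem 2.1 |
|---|---|---|
| $2$ | $2/5$ | $1/3$ |
| $3$ | $1/2$ | between $3/7$ and $5/11$ |
| $4$ | $4/7$ | $1/2$ |
| $\ge5$ | $d/(d+3)$ | $(d+2)/(d+8)$ |

### 2.3 Results: Quenched decay

A finite sample with absorbing surroundings is described by $\mathcal T_L:=\mathcal T\cup Q_L^c$. Let $s_L$ be the largest real part of a point in the spectrum of $A_{\mathcal T_L}$.

**Theorem 2.2 (Slowest mode of a sample).** *Almost surely, for all large $L$,*
$$
c\,\gamma_-(\ln L)\le -s_L\le C\,\gamma_+(\ln L).
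$$

Next, let the starting point be drawn from a probability law $\mu$ on $\mathbb Z^d$, and put $S_\mu(t):=\sum_x\mu(x)S_x(t)$.

**Theorem 2.3 (Almost-sure survival probability).** *Almost surely, the following hold for all large $t$.*

*(i) If $\mu(x)\le Ce^{-|x|^b}$ for some $b>0$, then $S_\mu(t)\le\exp\{-ct\,\gamma_-(\ln t)\}$.*

*(ii) If $\mu(x)\ge ce^{-C|x|}$ for all $x$, then $S_\mu(t)\ge\exp\{-Ct\,\gamma_+(\ln t)\}$.*

When both hypotheses hold, $-\ln S_\mu(t)$ is thus of exact order $t/(\ln t)^\theta$ for $d=2$ and $d\ge5$.

### 2.4 Results: Mass concentration

**Theorem 2.4 (Concentration on islands).** *Suppose that $ce^{-C|x|}\le\mu(x)\le Ce^{-c|x|}$ for all $x$. There are stationary random sets $I_t$, determined by $\mathcal T$, such that $\operatorname{Prob}(0\in I_t)\le e^{-c\sqrt{\ln t}}$ for large $t$ and, almost surely,*
$$
\lim_{t\to\infty}\frac1{S_\mu(t)}\sum_x\mu(x)\,\bigl\|1_{I_t^c}\,e^{tA_{\mathcal T}}\delta_x\bigr\|^2=0 .
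$$

Our results fall short of a complete picture in three respects. We do not determine the exponent for $d=3$. The two bounds for $d=4$ differ by a logarithm. Finally, Theorem 2.3(i) covers $\mu=\delta_0$, but Theorem 2.3(ii) does not.

Section 3 discusses earlier work and the origin of the exponents. Section 4 states five propositions and derives the theorems from them. The propositions are proved in Sections 5–8, with two analytic lemmas deferred to the appendices.

## 3. Connections and heuristics

### 3.1 Relations to earlier work

For diffusing particles, the annealed asymptotics are due to Donsker and Varadhan [DV79]. The quenched asymptotics are due to Sznitman [S98] and, on the lattice, Antal [A95].

The coherent problem was taken up by Parris, who found the exponent $1/4$ in one dimension [P89]. The exponent $d/(d+3)$ is derived by Lifshitz-type arguments in [P91] and by Krapivsky, Luck and Mallick [KLM14]. Random absorption has since been studied in photonic lattices [WKLS21, LCW24], and Longhi [L24] discusses the role of long trap-free intervals in $d=1$. We know of no earlier rigorous determination of the exponent for $d\ge2$. We do not treat $d=1$.

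The balance between eigenvalue and distance in Theorem 2.3, and the question of concentration in Theorem 2.4, come from the work of Biskup, König and dos Santos [BKS18] on the parabolic Anderson model, which builds on [GKM07]. They isolate a sparse family of islands outside which the evolution is uniformly damped. They then rank the islands by a local eigenvalue minus a cost, and control the interaction between islands by exponential decay. Our proof also involves islands and exponential decay. Their islands surround high values of the potential, which cannot work here because our best regions contain many traps. We define islands instead as clusters of sites at which a wave is not controlled by its values on nearby traps.

Several ingredients have known antecedents.

- Solutions of $Kf=0$ supported on a diagonal of $\mathbb Z^2$ are a familiar obstruction to unique continuation; see [BLMS22].
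- The degeneracy of the lattice dispersion relation at $(\pi/2,\dots,\pi/2)$ is used for counterexamples to resolvent bounds in [TT19]. Bessel estimates are used to prove such bounds in [KM19].
- Lemma 6.1 combines Auerbach's maximal-volume basis with the counting behind the sampling lemma of [GW01].
- Section 8 follows the idea of the matrix-valued Cartan estimate of [BGS02].

### 3.2 Some heuristics

Nothing in this subsection is used in the proofs.

The lowest mode of a trap-free ball of radius $R$ is smaller at the boundary than in the bulk by a factor $1/R$. The fraction of its mass on the traps is then of order $R^{-2}R^{d-1}/R^d=R^{-3}$. Minimizing $R^d+tR^{-3}$ gives the predicted order $t^{d/(d+3)}$.

Now let $f$ be a unit vector supported on $n$ even sites. Suppose that these sites are free and that all their neighbors are traps, which has probability at least $e^{-Cn}$. The amplitude induced on the traps is about $|Kf|/\Gamma$, so the loss rate is about $\|Kf\|^2/\Gamma$. We should therefore make $Kf$ small.

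At the momentum $(\pi/2,\dots,\pi/2)+\xi$, the symbol of $K$ is $-2\sum_j\xi_j+O(|\xi|^3)$, with no quadratic term. A packet of length $R^3$ along the main diagonal and width $R$ thus has $\|Kf\|\approx R^{-3}$, and it occupies $n\approx R^{d+2}$ sites. In $d=2$ a single diagonal line does better still. In both cases the loss rate is $n^{-\theta}$, and minimizing $n+tn^{-\theta}$ gives $t^\alpha$.

In a fixed environment the cost is a distance, as in [BKS18]. An island at $z$ with eigenvalue $\lambda(z)$ contributes about
$$
\exp\{2t\operatorname{Re}\lambda(z)+\ln\mu(z)\}
$$
to $S_\mu(t)$. Within distance $R$ one finds needles with $n\approx\ln R$. For exponentially decaying $\mu$, optimizing over $R$ gives $t/(\ln t)^\theta$.

## 4. Main results from key propositions

Put $M:=2d+\Gamma$, so that $\|A_T\|\le M$, and write $G_T(\lambda):=(\lambda-A_T)^{-1}$. The matrix $A_T$ is symmetric, so its adjoint is its complex conjugate. By (1.2),
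$$
\|G_T(\lambda)\|\le1/\operatorname{Re}\lambda\quad\text{if }\operatorname{Re}\lambda>0,
\qquad
\|G_T(\lambda)\|\le1\quad\text{if }|\lambda|\ge M+1. \tag{4.1}
$$
If $T$ and $T'$ agree on $x+Q_R$ with $R\ge4Mt$, then $A_T^j\delta_x=A_{T'}^j\delta_x$ for $j\le R$. Hence
$$
\|e^{tA_T}\delta_x-e^{tA_{T'}}\delta_x\|\le2\sum_{j>R}\frac{(Mt)^j}{j!}\le2e^{eMt-R}\le2e^{-t}. \tag{4.2}
$$

### 4.1 Definition of the islands

Let $m\ge2$ be an integer, $E\in\mathbb R$ and $T\subset\mathbb Z^d$. A site $x$ is *screened* by $T$ at energy $E$ if
$$
|f(x)|\le\sum_{y\in T\cap(x+Q_m)}|f(y)|
$$
for every $f:x+Q_m\to\mathbb C$ that satisfies $(K-E)f=0$ on $x+Q_{m-1}$. Otherwise $x$ is *exposed*. An *island* of $T$ at energy $E$ is a maximal set of exposed sites that is connected by steps of $\ell^1$-length at most $2$.

Sites of $T$ are always screened, and enlarging $T$ can only shrink the exposed set.

**Proposition 4.1 (Size of the islands).** *There are $m$ and $c_1>0$ such that, for all $E\in\mathbb R$ and $k\ge1$, the probability that $0$ lies in an island of $\mathcal T$ at energy $E$ with at least $k$ sites is at most $e^{-c_1k}$.*

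We fix this $m$. For $k\ge3$ put
$$
g(k):=c_2\gamma_-(k),\qquad \mathcal E_k:=g(k)\mathbb Z\cap[-M-1,M+1],
$$
where $0<c_2\le\min\{1,\Gamma/2\}$ is chosen in the next proposition. Call $T$ *$k$-regular* if, at every energy in $\mathcal E_k$, all its islands have at most $k$ sites. This property is preserved when $T$ is enlarged. By Proposition 4.1, for finite $\Lambda\subset\mathbb Z^d$,
$$
\operatorname{Prob}(\mathcal T\cup\Lambda^c\text{ is not $k$-regular})\le C|\Lambda|\,g(k)^{-1}e^{-c_1k}. \tag{4.3}
$$

**Proposition 4.2 (Resolvent of a regular set).** *For $c_2$ small enough the following holds. Let $T$ be $k$-regular and $g=g(k)$. Then every $\lambda$ with $\operatorname{Re}\lambda\ge-g$ lies in the resolvent set of $A_T$, and*

*(i) $\|G_T(\lambda)\|\le1/g$;*

*(ii) $|G_T(\lambda)(x,y)|\le2g^{-1}e^{-g|x-y|/(8d)}$ for all $x,y$;*

*(iii) $\|1_TG_T(\lambda)1_T\|\le C$ if $\lambda\in[-g,0]$.*

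Integrating $e^{t\lambda}G_T(\lambda)$ over the boundary of $\{|\lambda|\le M+1,\ \operatorname{Re}\lambda\le-g\}$ gives, for $k$-regular $T$,
$$
\|e^{tA_T}\|\le Cg(k)^{-1}e^{-g(k)t}. \tag{4.4}
$$

### 4.2 Long-lived modes

Let $\partial U$ be the set of sites outside $U$ that have a neighbor in $U$. We say that $T$ has a *needle* on $U$ if $T\cap U=\emptyset$ and $\partial U\subset T$.

**Proposition 4.3 (Eigenvalue of a needle).** *There are $C_1$ and, for all large $n$, sets $U_n\subset Q_n$ with $|U_n|\le n$ such that the following holds with $\beta(n):=C_1\gamma_+(n)$. Suppose that $T$ has a needle on a translate $U$ of $U_n$, and that $T\cup U$ is $k$-regular with $g(k)\ge\beta(n)$. Then there are $\lambda\in[-\beta(n),0]$ and $\phi\in\ell^2(\mathbb Z^d)$ with*
$$
A_T\phi=\lambda\phi,\qquad\|1_U\phi\|=1,\qquad\phi=\Gamma\,G_{T\cup U}(\lambda)1_U\phi .
$$
*In particular, $\|\phi\|\le\Gamma/g(k)$.*

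For a translate $U$ of $U_n$ and a finite $\Lambda\supset U\cup\partial U$, define the event
$$
\mathcal N(U,\Lambda,k):=\{\mathcal T\text{ has a needle on }U\}\cap\{\mathcal T\cup\Lambda^c\cup U\cup\partial U\text{ is $k$-regular}\}.
$$
It depends only on $\mathcal T\cap\Lambda$. On this event Proposition 4.3 applies to $T=\mathcal T\cup\Lambda^c$, provided that $g(k)\ge\beta(n)$. The two events in the intersection depend on disjoint sets of sites, and the first prescribes at most $(2d+1)n$ of them. Hence there is $c_3>0$ such that
$$
\operatorname{Prob}\bigl(\mathcal N(U,\Lambda,k)\bigr)\ge\tfrac12e^{-c_3n} \tag{4.5}
$$
whenever the right-hand side of (4.3) is at most $\frac12$.

### 4.3 Islands in a large sample

A typical sample contains many islands that compete with any given needle. To deal with them we use the scales
$$
\ell:=\ln L,\qquad k:=\lceil\ell^{1/2}\rceil,\qquad n:=\lfloor\ell/(8c_3)\rfloor,\qquad\rho:=\lceil\ell^{d+8}\rceil, \tag{4.6}
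$$
together with
$$
g:=g(k),\qquad\beta:=\beta(n),\qquad B_L:=\exp\{2\ell^{d+5}\},\qquad\epsilon_L:=\exp\{-\ell^{d+6}\}.
$$
In every dimension $d\ge2$ we have, as $L\to\infty$,
$$
g\ge c/\ell,\qquad c\ell^{-2}\le\beta\le C\gamma_+(\ell),\qquad\beta/g\to0,\qquad L^Ce^{-g\rho/(16d)}=o(\epsilon_L). \tag{4.7}
$$

Call $x$ *marked* if, at some energy in $\mathcal E_k$, it lies in an island of $\mathcal T$ with more than $k$ sites. Proposition 4.1 gives
$$
\operatorname{Prob}(x\text{ is marked})\le e^{-c\sqrt\ell}. \tag{4.8}
$$
Let $F\subset Q_L$ be the set defined in the same way with $\mathcal T_L$ in place of $\mathcal T$. All its sites are marked, it is disjoint from $\mathcal T_L$, and $\mathcal T_L\cup F$ is $k$-regular. With these scales we abbreviate
$$
A:=A_{\mathcal T_L},\qquad G:=G_{\mathcal T_L},\qquad G^0:=G_{\mathcal T_L\cup F},
$$
and note that $A=A_{\mathcal T_L\cup F}+\Gamma1_F$.

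**Proposition 4.4 (A long-lived state near the origin).** *Almost surely, for all large $L$, there are $\lambda_0\in[-\beta,0]$ and $f$ supported in $Q_{2\sqrt L}$ such that*
$$
1\le\|f\|\le\Gamma/g\qquad\text{and}\qquad\|(A-\lambda_0)f\|\le\epsilon_L.
$$

For a non-normal operator this alone says nothing about the spectrum. The next statement supplies what is missing.

**Proposition 4.5 (A line free of resonances).** *Almost surely, for all large $L$, every interval of length $\beta$ in $[0,g/2]$ contains a number $a$ such that the line $\operatorname{Re}\lambda=-a$ lies in the resolvent set of $A$ and $\|G(\lambda)\|\le B_L$ on it.*

For such an $a$, let $\mathcal C_a$ be the boundary of the rectangle $[-a,1]+i[-M-1,M+1]$, and let
$$
P_a:=\frac1{2\pi i}\oint_{\mathcal C_a}G(\lambda)\,d\lambda
$$
be the Riesz projection. Integrate over $\mathcal C_a$ and over the boundary of $[-M-1,-a]+i[-M-1,M+1]$. Using (4.1), we get for $t\ge0$
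$$
\|e^{-tA}P_a\|\le CB_Le^{at},\qquad\|e^{tA}(1-P_a)\|\le CB_Le^{-at}. \tag{4.9}
$$

### 4.4 Proof of the annealed result

*Proof of Theorem 2.1.* The scales (4.6) are not used in this proof.

For the upper bound take $L=\lceil4Mt\rceil$. By (4.2)–(4.4) and $S_0(t)\le1$, for every $k\ge3$,
$$
\mathbb E\,S_0(t)\le CL^dg(k)^{-1}e^{-c_1k}+Cg(k)^{-2}e^{-2g(k)t}+Ce^{-2t}.
$$
Choose $k$ of order $t^\alpha$ if $d=2$ or $d\ge5$, of order $t^{3/7}$ if $d=3$, and of order $(t/\ln t)^{1/2}$ if $d=4$. In each case $tg(k)$ is of order $k$, and the claim follows.

For the lower bound take $n=\lceil t^\alpha\rceil$, $k=\lceil(\ln t)^2\rceil$ and $L=n+\lceil4Mt\rceil$. For large $t$, (4.5) applies to $\mathcal N(U_n,Q_L,k)$, and $g(k)\ge\beta(n)$. On this event let $\lambda,\phi$ be given by Proposition 4.3 for $T=\mathcal T_L$. By symmetry of $A_T$,
$$
\sum_y\phi(y)\,(e^{tA_T}\delta_x)(y)=e^{\lambda t}\phi(x).
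$$
The Cauchy–Schwarz inequality then gives
$$
\sum_{x\in U_n}\|e^{tA_T}\delta_x\|^2\ge\frac{e^{2\lambda t}}{\|\phi\|^2}\ge\frac{g(k)^2}{\Gamma^2}\,e^{-2\beta(n)t}.
$$
Since $t\beta(n)\le Ct^\alpha$, (4.2) shows that $\sum_{x\in U_n}S_x(t)\ge e^{-Ct^\alpha}$ on this event. By translation invariance,
$$
n\,\mathbb E\,S_0(t)\ge\tfrac12e^{-c_3n}e^{-Ct^\alpha}.\qquad\square
$$

### 4.5 Proof of the quenched results

*Proof of Theorems 2.2 and 2.3.* By (4.3) and the Borel–Cantelli lemma, there is $C$ such that almost surely $\mathcal T_L$ is $\lceil C\ln L\rceil$-regular for all large $L$. Proposition 4.2 then gives $-s_L\ge c\gamma_-(\ln L)$.

For Theorem 2.3(i), take $L=\lceil t^2+t^{2/b}\rceil$. For large $t$ we have $\mu(Q_{L/2}^c)\le e^{-t}$. Applying (4.2) and (4.4) to each $x\in Q_{L/2}$ proves the claim.

For the opposite bounds, take $f,\lambda_0$ from Proposition 4.4 and $a\in[2\beta,3\beta]$ from Proposition 4.5. The point $\lambda_0$ lies inside $\mathcal C_a$, at distance at least $\beta$ from it. Integrating the identity
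$$
G(\lambda)f=\frac{f+G(\lambda)(A-\lambda_0)f}{\lambda-\lambda_0}
$$
over $\mathcal C_a$ gives
$$
\|P_af-f\|\le CB_L\epsilon_L/\beta\longrightarrow0.
$$
Hence $\|P_af\|\ge\frac12$ for large $L$. In particular $A$ has spectrum inside $\mathcal C_a$, so $s_L\ge-3\beta$. This completes the proof of Theorem 2.2.

Now take $L=\lceil8Mt\rceil$. Since $P_af=e^{-tA}P_a\,e^{tA}f$, (4.9) gives
$$
\|e^{tA}f\|\ge cB_L^{-1}e^{-3\beta t}.
$$
As $\sum_x|f(x)|\le L^d$, some $x\in Q_{2\sqrt L}$ satisfies
$$
\|e^{tA}\delta_x\|\ge cL^{-d}B_L^{-1}e^{-3\beta t}.
$$
The cost of this starting point is small, because $\mu(x)\ge e^{-C\sqrt t}$ while $\beta t\ge ct/(\ln t)^2$. Using (4.2), we conclude that for large $t$
$$
S_\mu(t)\ge e^{-7\beta t}. \tag{4.10}
$$
In view of (4.7), this is Theorem 2.3(ii). $\square$

*Proof of Theorem 2.4.* Keep $L=\lceil8Mt\rceil$, and let $I_t$ be the set of sites within distance $\rho$ of a marked site. The bound on $\operatorname{Prob}(0\in I_t)$ follows from (4.8).

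Take $a\in[4\beta,5\beta]$ from Proposition 4.5. The function $G^0$ is analytic on and inside $\mathcal C_a$, and $G-G^0=\Gamma G^01_FG$. Hence
$$
P_a=\frac\Gamma{2\pi i}\oint_{\mathcal C_a}G^0(\lambda)1_FG(\lambda)\,d\lambda .
$$
Proposition 4.2(ii) and (4.7) now give $\|1_{I_t^c}P_a\|\le CB_L\epsilon_L\to0$. By (4.9) and (4.2), uniformly in $x\in Q_{L/2}$,
$$
\|1_{I_t^c}e^{tA_{\mathcal T}}\delta_x\|\le o(1)\,S_x(t)^{1/2}+CB_Le^{-4\beta t}+Ce^{-t}.
$$
Square this and sum against $\mu$. The remaining starting points contribute at most $e^{-ct}$. Dividing by $S_\mu(t)$ and using (4.10) finishes the proof. $\square$

## 5. Preparations

This section concerns the free operator $K$. We show how nearly a function with $n$ nonzero values can solve $(K-E)f=0$.

### 5.1 An uncertainty principle

**Lemma 5.1.** *If $n\ge3$ and $f$ has at most $n$ nonzero values, then for every $E\in\mathbb R$,*
$$
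\|(K-E)f\|^2\ge c\,\gamma_-(n)\|f\|^2 .
$$

*Proof.* The free propagator is a product of Bessel functions:
$$
|(e^{itK}\delta_0)(x)|=\prod_{j=1}^d|J_{x_j}(2t)|.
$$
By Lemma A.1, for $\tau\ge2$ and $\nu\in\mathbb Z$,
$$
\frac1\tau\int_\tau^{2\tau}|J_\nu(2t)|^d\,dt\le C\tau^{-1-d/4}\int_0^{2\tau}(v+\tau^{1/3})^{-d/4}\,dv\le C\,\omega(\tau),
$$
where
$$
\omega(\tau):=\begin{cases}\tau^{-d/2},&d=2,3,\\ \tau^{-2}\ln\tau,&d=4,\\ \tau^{-(d+2)/3},&d\ge5.\end{cases}
$$
By Hölder's inequality, the average of $|(e^{itK}\delta_0)(x)|$ over $t\in[\tau,2\tau]$ is at most $C\omega(\tau)$, uniformly in $x$.

Let $\|f\|=1$ and $\varepsilon:=\|(K-E)f\|$. Then $\|e^{it(K-E)}f-f\|\le t\varepsilon$, so $|\langle f,e^{itK}f\rangle|\ge1-t\varepsilon$. Averaging over $[\tau,2\tau]$ gives
$$
1-2\tau\varepsilon\le C\omega(\tau)\Bigl(\sum_x|f(x)|\Bigr)^2\le Cn\,\omega(\tau).
$$
Take $\tau=C'\gamma_-(n)^{-1/2}$. For $C'$ large the right-hand side is at most $\frac12$, and so $\varepsilon\ge1/(4\tau)$. $\square$

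### 5.2 Functions that are almost annihilated

Put $\sigma(x):=\sum_jx_j$, and call $x$ even or odd according to the parity of $\sigma(x)$.

**Lemma 5.2.** *For all large $n$ there is a real unit vector $f_n$, whose support $U_n\subset Q_n$ consists of at most $n$ even sites, such that $\|Kf_n\|^2\le C\gamma_+(n)$.*

*Proof.* Fix a smooth real function $\chi$ supported in $(-1,1)$ and equal to $1$ on $[-\frac12,\frac12]$.

For $d=2$, let $R=n/4$. Put $f(j,j):=(-1)^j\chi(j/R)$, and $f:=0$ off the diagonal. Then $Kf$ vanishes except at the sites $(j+1,j)$ and $(j,j+1)$, where it equals $\pm[\chi(j/R)-\chi((j+1)/R)]$. Hence $\|Kf\|^2\le C/R$, while $\|f\|^2\ge cR$.

For $d\ge3$, let $R=c'n^{1/(d+2)}$ and define on $\mathbb R^d$
$$
h(x):=\chi(x_1/R^3)\prod_{j=2}^d\chi\bigl((x_j-x_1)/R\bigr).
$$
Put $f(x):=(-1)^{\sigma(x)/2}h(x)$ on even sites and $f:=0$ on odd sites. For $c'$ small, the support lies in $Q_n$ and has at most $n$ sites. Also $\|f\|^2\ge cR^{d+2}$.

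The function $Kf$ vanishes on even sites. On odd sites, Taylor's formula gives
$$
|Kf(x)|=\Bigl|\sum_j\bigl[h(x+e_j)-h(x-e_j)\bigr]\Bigr|\le2\Bigl|\sum_j\partial_jh(x)\Bigr|+CR^{-3},
$$
because the third derivatives of $h$ are $O(R^{-3})$. The operator $\sum_j\partial_j$ annihilates each $x_j-x_1$, so the first term is $O(R^{-3})$ as well. Since $Kf$ is supported on $O(R^{d+2})$ sites, $\|Kf\|^2\le CR^{-6}\|f\|^2$.

In both cases, normalize $f$. $\square$

## 6. Screening

### 6.1 Size of the islands

When $p$ is small the free sites percolate, so screening cannot come from traps that enclose a site. We use a dimension count instead.

**Lemma 6.1.** *There is $c>0$ such that, for all large $m$ and all $E\in\mathbb R$, the probability that $0$ is exposed for $\mathcal T$ at energy $E$ is at most $e^{-cm}$.*

*Proof.* Let $r=\lfloor m/2\rfloor$, and let $\mathcal H$ be the space of functions on $Q_r$ that satisfy $(K-E)f=0$ on $Q_{r-1}$. The equation at $x$ expresses $f(x+e_1)$ through values at sites with smaller first coordinate. So $f$ is determined by its values on $Q_r\setminus Q_{r-2}$, and
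$$
D:=\dim\mathcal H\le Cm^{d-1}.
$$

Given $T\subset Q_r$, consider the evaluation functionals $f\mapsto f(y)$ on $\mathcal H$, for $y\in T$. Choose from them a basis of their span whose determinant, relative to a fixed basis of that span, has maximal modulus. By Cramer's rule, each of the functionals is a combination of the chosen ones with coefficients of modulus at most $1$. Therefore all but at most $D$ sites $x\in T$ satisfy
$$
|f(x)|\le\sum_{y\in T\setminus\{x\}}|f(y)|\qquad\text{for all }f\in\mathcal H. \tag{6.1}
$$

Now let $T$ be a Bernoulli set of density $q$. The condition (6.1) is independent of the event $\{x\in T\}$. Thus
$$
q\sum_{x\in Q_r}\operatorname{Prob}\bigl(\text{(6.1) fails at }x\bigr)\le D .
$$
At some site $x_0\in Q_r$, the failure probability is therefore at most $C_0/(qm)$, with $C_0$ depending only on $d$. We have $Q_r-x_0\subset Q_m$ and $Q_{r-1}-x_0\subset Q_{m-1}$. By translation, $0$ is exposed for a Bernoulli set of density $q$ with probability at most $C_0/(qm)$.

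Finally, $\mathcal T$ can be coupled so as to contain $j$ independent Bernoulli sets of density $p/j$. If $0$ is exposed for $\mathcal T$, then it is exposed for each of them. This has probability at most $(C_0j/(pm))^j$. Take $j=\lfloor pm/(eC_0)\rfloor$. $\square$

*Proof of Proposition 4.1.* Tile $\mathbb Z^d$ by cubes of side $m$, and call a cube bad if it contains an exposed site. This has probability at most $m^de^{-cm}$. These events are independent for cubes whose indices agree modulo $3$ in every coordinate.

An island through $0$ with at least $k$ sites meets a family of $j=\lceil k/m^d\rceil$ bad cubes that contains the cube of $0$ and is connected, diagonal contacts included. There are at most $C^j$ such families, with $C$ depending only on $d$. Each contains at least $3^{-d}j$ independent cubes. The probability in question is thus at most
$$
\bigl[C(m^de^{-cm})^{3^{-d}}\bigr]^j .
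$$
For $m$ large this is at most $e^{-j}$, which proves the claim with $c_1=m^{-d}$. $\square$

### 6.2 Observability and resolvent bounds

**Lemma 6.2 (Observability).** *Let $|E|\le M+1$ and $k\ge3$. Suppose that all islands of $T$ at energy $E$ have at most $k$ sites. Then, for all $f\in\ell^2(\mathbb Z^d)$,*
$$
\gamma_-(k)\|f\|^2\le C\bigl(\|1_Tf\|^2+\|(K-E)f\|^2\bigr).
$$

*Proof.* Put $h:=(K-E)f$ and $\eta^2:=\|1_Tf\|^2+\|h\|^2$. Let $x$ be screened.

We first construct $u$ on $x+Q_m$ with $(K-E)u=h$ on $x+Q_{m-1}$. Set $u=0$ off $x+e_1+Q_{m-1}$, and solve for the remaining values in order of increasing first coordinate. Since $m$ is fixed and $E$ is bounded, $\max|u|\le C\max_{x+Q_m}|h|$.

Applying the definition of screening to $f-u$ gives
$$
|f(x)|^2\le C\sum_{y\in x+Q_m}\bigl(1_T(y)|f(y)|^2+|h(y)|^2\bigr).
$$
Summing over $x$ shows that the restriction $f'$ of $f$ to the screened sites satisfies $\|f'\|\le C\eta$.

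Write $f-f'=\sum_jf_j$, where the $f_j$ are the restrictions of $f$ to the islands. Distinct islands are at distance at least $3$, so the functions $(K-E)f_j$ have disjoint supports. By Lemma 5.1,
$$
c\gamma_-(k)\sum_j\|f_j\|^2\le\sum_j\|(K-E)f_j\|^2=\|h-(K-E)f'\|^2\le C\eta^2 .
$$
Since $\gamma_-(k)\le1$, the lemma follows. $\square$

*Proof of Proposition 4.2.* The constants $C$ in this proof do not depend on $c_2$.

(i) By (4.1) we may assume that $|\operatorname{Re}\lambda|\le g$ and $|\lambda|\le M+1$. Choose $E\in\mathcal E_k$ with $|\lambda-iE|\le2g$. Suppose that $\|f\|=1$ and $\|(A_T-\lambda)f\|<g$. Then $\|(A_T-iE)f\|\le3g$, and (1.2) gives
$$
\Gamma\|1_Tf\|^2\le3g,\qquad\|(K-E)f\|\le3g+\Gamma\|1_Tf\|.
$$
Lemma 6.2 now yields $\gamma_-(k)\le Cg=Cc_2\gamma_-(k)$, which is false for small $c_2$. Hence $\|(A_T-\lambda)f\|\ge g\|f\|$ for all $f$. By complex conjugation the adjoint obeys the same bound, and (i) follows.

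(ii) We use the argument of Combes and Thomas [CT73]. Conjugate $A_T$ by the weight $x\mapsto\exp\{\varepsilon\min(|x-y|,N)\}$, with $\varepsilon=g/(8d)$. This changes $A_T$ by an operator of norm at most $2d(e^\varepsilon-1)\le g/2$. By (i), the conjugated resolvent has norm at most $2/g$. Let $N\to\infty$.

(iii) Let $v$ be supported in $T$, and put $u=G_T(\lambda)v$. Then $iKu=\lambda u+\Gamma1_Tu-v$. Lemma 6.2 at $E=0\in\mathcal E_k$ gives
$$
g\|u\|^2\le Cc_2\bigl(\|1_Tu\|^2+\|v\|^2+g^2\|u\|^2\bigr).
$$
For small $c_2$, the last term can be absorbed on the left. By (1.2),
$$
\Gamma\|1_Tu\|^2\le g\|u\|^2+\|v\|\,\|1_Tu\|\le Cc_2\bigl(\|1_Tu\|^2+\|v\|^2\bigr)+\|v\|\,\|1_Tu\| .
$$
For $c_2$ small this implies $\|1_Tu\|\le C\|v\|$. $\square$

## 7. Needles

Although $A_T$ is not self-adjoint, its resolvent at real $\lambda$ is real and symmetric on each sublattice. This lets us find an exact eigenvalue by the intermediate value theorem, with no need for a spectral gap.

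*Proof of Proposition 4.3.* Let $U_n$ be as in Lemma 5.2, and let $f$ be the translate of $f_n$ supported on $U$. Write $\beta=\beta(n)$ and $R(\lambda):=G_{T\cup U}(\lambda)$. By Proposition 4.2, $R$ is continuous on $[-\beta,0]$.

Conjugation by $(-1)^{\sigma(x)}$ turns $A_{T\cup U}$ into its complex conjugate. For real $\lambda$, the entries of $R(\lambda)$ between sites of equal parity are therefore real. So $\Gamma1_UR(\lambda)1_U$ is a real symmetric matrix on $U$. Let $\nu(\lambda)$ be its largest eigenvalue, which is continuous in $\lambda$.

We first show that $\nu(0)\le1$. Let $v$ be a real unit vector on $U$, and put $u=R(0)v$. By (1.2),
$$
\Gamma\|1_Uu\|^2\le\operatorname{Re}\langle u,v\rangle\le\|1_Uu\|.
$$
Thus $\|1_Uu\|\le1/\Gamma$, which gives $\nu(0)\le1$.

Next we show that $\nu(-\beta)\ge1$. Put $w:=Kf$. This vector is real and supported on $\partial U\subset T$, so $\langle f,w\rangle=0$. From $(\lambda-A_{T\cup U})f=(\lambda+\Gamma)f-iw$ we get
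$$
R(\lambda)f=\frac{f+iR(\lambda)w}{\lambda+\Gamma}.
$$
Using this identity twice, together with the symmetry of $R(\lambda)$, we obtain
$$
\langle f,R(\lambda)f\rangle=\frac1{\lambda+\Gamma}-\frac{\langle w,R(\lambda)w\rangle}{(\lambda+\Gamma)^2}.
$$
Proposition 4.2(iii) and Lemma 5.2 give $|\langle w,R(\lambda)w\rangle|\le C\gamma_+(n)$. Since $\beta\le g(k)\le\Gamma/2$,
$$
\nu(-\beta)\ge1+\beta/\Gamma-C\gamma_+(n).
$$
The constant here does not depend on $C_1$, so the right-hand side is at least $1$ when $C_1$ is large.

Hence $\nu(\lambda)=1$ for some $\lambda\in[-\beta,0]$. Let $v$ be a corresponding unit eigenvector, and put $\phi:=\Gamma R(\lambda)v$. Then $1_U\phi=v$ and $(\lambda-A_{T\cup U})\phi=\Gamma1_U\phi$. Since $A_T=A_{T\cup U}+\Gamma1_U$, this says that $A_T\phi=\lambda\phi$. $\square$

*Proof of Proposition 4.4.* We use the scales (4.6). Since $d\ge2$, for large $L$ there are at least $\sqrt L$ disjoint cubes $\Lambda_z=z+Q_\rho$ with centers $z\in Q_{\sqrt L}$. The events $\mathcal N(z+U_n,\Lambda_z,k)$ are independent.

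We have $\rho^dg^{-1}e^{-c_1k}\to0$, so by (4.5) each of these events has probability at least $\frac12L^{-1/8}$. The probability that none occurs is at most $\exp\{-\frac12L^{3/8}\}$. By the Borel–Cantelli lemma, almost surely one of them occurs for every large $L$.

For such a $z$, let $\lambda_0,\phi$ be given by Proposition 4.3 for $T=\mathcal T\cup\Lambda_z^c$, and put $f:=1_{\Lambda_z}\phi$. Then $1\le\|f\|\le\Gamma/g$. The sets $T$ and $\mathcal T_L$ agree on $\Lambda_z$, so
$$
(A-\lambda_0)f=i\,(K1_{\Lambda_z}-1_{\Lambda_z}K)\phi .
$$
The right-hand side involves only the values of $\phi$ at the endpoints of edges leaving $\Lambda_z$. These sites are at distance at least $\rho/2$ from $z+U_n$. The representation of $\phi$ in Proposition 4.3, together with Proposition 4.2(ii) and (4.7), bounds its norm by $\epsilon_L$. $\square$

## 8. Interaction between islands

It remains to prove Proposition 4.5. We use the scales (4.6) throughout. Partition $F$ into *blocks*, the maximal subsets connected by steps of $\ell^\infty$-length at most $\rho$. The point of the next lemma is that the number of sites in a block is much smaller than $g\rho$.

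**Lemma 8.1.** *Almost surely, for all large $L$, every block has at most $r:=\lceil\ell\rceil(2\lceil\ell\rceil+1)^d$ sites.*

*Proof.* Put $j=\lceil\ell\rceil$. Whether a site is marked is determined by $\mathcal T$ within $\ell^\infty$-distance $2k+m$ of it. For large $L$, sites at mutual $\ell^\infty$-distances greater than $j$ are therefore marked independently.

In a block with more than $r$ sites, choose a maximal subset with mutual distances greater than $j$. It has more than $j$ points and is connected by steps of length at most $\rho+2j\le3\rho$. It thus contains a set of exactly $j$ points that is connected in the same sense.

There are at most $|Q_L|(C\rho^d)^j$ such sets in $Q_L$. By (4.8), the probability that one of them consists of marked sites is at most
$$
|Q_L|\bigl(C\rho^de^{-c\sqrt\ell}\bigr)^j\le e^{-c'\ell^{3/2}} .
$$
This is summable in $L$. $\square$

*Proof of Proposition 4.5.* For $\operatorname{Re}\lambda>-g$, consider the matrix
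$$
D(\lambda):=1-\Gamma1_FG^0(\lambda)1_F\qquad\text{on }\ell^2(F).
$$
Whenever it is invertible, $\lambda$ lies in the resolvent set of $A$ and
$$
G=G^0+\Gamma\,G^01_FD^{-1}1_FG^0. \tag{8.1}
$$
Let $D_j(\lambda)$ be the diagonal submatrices that correspond to the blocks. By Proposition 4.2(ii) and (4.7),
$$
\Bigl\|D(\lambda)-\bigoplus_jD_j(\lambda)\Bigr\|\le\epsilon_L. \tag{8.2}
$$

Put $N:=1+\Gamma/g$, so that $\|D_j\|\le N$, and define
$$
h_j(\lambda):=N^{-r}\det D_j(\lambda).
$$
By Lemma 8.1, $h_j$ is an analytic function on $\{\operatorname{Re}\lambda>-g\}$ with
$$
|h_j|\le1,\qquad\|D_j^{-1}\|\le1/|h_j|.
$$
At $\lambda=2\Gamma$, (4.1) gives $\|\Gamma G^0\|\le\frac12$. Hence $|h_j(2\Gamma)|\ge e^{-H}$, where
$$
H:=r\ln(2N)\le C\ell^{d+1}\ln\ell.
$$

The map
$$
\zeta(\lambda):=\frac{\lambda-2\Gamma}{\lambda+2\Gamma+2g}
$$
sends the half-plane $\{\operatorname{Re}\lambda>-g\}$ onto the unit disc, and sends $2\Gamma$ to $0$. On the rectangle $\mathcal R:=[-g/2,0]+i[-M-1,M+1]$ it satisfies
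$$
|\zeta(\lambda)|\le1-cg,\qquad|\zeta(\lambda)-\zeta(\lambda')|\ge c|\lambda-\lambda'|.
$$
Apply Lemma B.1 to $h_j\circ\zeta^{-1}$, with $\delta$ of order $g$ and $\eta=L^{-d-1}$. It shows that
$$
\|D_j(\lambda)^{-1}\|\le\exp\{CHg^{-2}\ell\}\le\exp\{\ell^{d+5}\} \tag{8.3}
$$
on $\mathcal R$, outside at most $CH/g$ sets of diameter $CL^{-d-1}$.

There are at most $|Q_L|$ blocks. The real parts of all exceptional points thus lie in a set of measure at most $CH/(gL)$, which is less than $\beta$ for large $L$. So every interval of length $\beta$ in $[0,g/2]$ contains an $a$ such that (8.3) holds for all $j$ on $\mathcal R\cap\{\operatorname{Re}\lambda=-a\}$.

On this segment, (8.2) gives $\|D^{-1}\|\le2\exp\{\ell^{d+5}\}$, and then (8.1) gives $\|G\|\le B_L$. On the rest of the line we use (4.1). $\square$

## Appendix A. A Bessel estimate

**Lemma A.1.** *For $s\ge1$ and $\nu\in\mathbb Z$,*
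$$
|J_\nu(s)|\le Cs^{-1/4}\bigl(\bigl|s-|\nu|\bigr|+s^{1/3}\bigr)^{-1/4}.
$$

*Proof.* The estimate is classical, and we include the short argument. We use van der Corput's lemma [St93, Ch. VIII, §1.2]. It states that if $|\varphi^{(j)}|\ge\kappa$ on an interval, where either $j\ge2$, or $j=1$ and $\varphi'$ is monotone, then the integral of $e^{i\varphi}$ over that interval has modulus at most $C_j\kappa^{-1/j}$.

Write
$$
2\pi J_\nu(s)=\int_{-\pi}^\pi e^{i\varphi(\xi)}\,d\xi,\qquad\varphi(\xi)=s\sin\xi-\nu\xi,
$$
and put $v=|s-|\nu||$. Since $\max\{|\varphi''|,|\varphi'''|\}\ge s/2$ everywhere, $|J_\nu(s)|\le Cs^{-1/3}$. This settles the case $v\le s^{1/3}$.

Let $v>s^{1/3}$. Where $\sin^2\xi\le v/(2s)$ we have $|\varphi'|\ge v-s\sin^2\xi\ge v/2$. Elsewhere $|\varphi''|\ge(sv/2)^{1/2}$. Both sets split into boundedly many intervals on which $\varphi'$ is monotone. Hence
$$
|J_\nu(s)|\le Cv^{-1}+C(sv)^{-1/4}\le C(sv)^{-1/4}.\qquad\square
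$$

## Appendix B. A minimum modulus estimate

**Lemma B.1.** *Let $h$ be analytic in the unit disc, with $|h|\le1$ and $|h(0)|\ge e^{-H}$. Let $\delta,\eta\in(0,\frac12)$. Then $h$ has at most $H/\delta$ zeros in $\{|\zeta|\le1-\delta\}$. If $|\zeta|\le1-2\delta$ and $\zeta$ is at distance at least $\eta$ from these zeros, then*
$$
\ln|h(\zeta)|\ge-3H\delta^{-2}\ln(2/\eta).
$$

*Proof.* Write $h=h_0\prod_ib_i$. Here the $b_i$ are the Blaschke factors of the zeros $a_i$, and $h_0$ is zero-free with $|h_0|\le1$. Evaluating at $0$ gives
$$
\sum_i(1-|a_i|)\le H,\qquad-\ln|h_0(0)|\le H.
$$
The first bound gives the number of zeros. The second, with Harnack's inequality, gives $-\ln|h_0(\zeta)|\le H/\delta$.

If $|a_i|\le1-\delta$, then $|b_i(\zeta)|\ge\eta/2$. Otherwise $|\zeta-a_i|\ge\delta$, and
$$
|b_i(\zeta)|^{-2}=1+\frac{(1-|a_i|^2)(1-|\zeta|^2)}{|\zeta-a_i|^2}\le1+\frac{2(1-|a_i|)}{\delta^2}.
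$$
Adding the logarithms yields
$$
-\ln|h(\zeta)|\le\frac H\delta+\frac H\delta\ln\frac2\eta+\frac H{\delta^2},
$$
which implies the claim. $\square$

## References

[A95] P. Antal, Enlargement of obstacles for the simple random walk. *Ann. Probab.* **23** (1995).

[BKS18] M. Biskup, W. König and R. S. dos Santos, Mass concentration and aging in the parabolic Anderson model with doubly-exponential tails. *Probab. Theory Relat. Fields* **171** (2018).

[BGS02] J. Bourgain, M. Goldstein and W. Schlag, Anderson localization for Schrödinger operators on $\mathbb Z^2$ with quasi-periodic potential. *Acta Math.* **188** (2002).

[BLMS22] L. Buhovsky, A. Logunov, E. Malinnikova and M. Sodin, A discrete harmonic function bounded on a large portion of $\mathbb Z^2$ is constant. *Duke Math. J.* **171** (2022).

[CT73] J. M. Combes and L. Thomas, Asymptotic behaviour of eigenfunctions for multiparticle Schrödinger operators. *Commun. Math. Phys.* **34** (1973).

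[DV79] M. D. Donsker and S. R. S. Varadhan, On the number of distinct sites visited by a random walk. *Comm. Pure Appl. Math.* **32** (1979).

[GW01] B. Gärtner and E. Welzl, A simple sampling lemma: analysis and applications in geometric optimization. *Discrete Comput. Geom.* **25** (2001).

[GKM07] J. Gärtner, W. König and S. Molchanov, Geometric characterization of intermittency in the parabolic Anderson model. *Ann. Probab.* **35** (2007).

[KM19] E. Korotyaev and J. S. Møller, Weighted estimates for the Laplacian on the cubic lattice. *Ark. Mat.* **57** (2019).

[KLM14] P. L. Krapivsky, J. M. Luck and K. Mallick, Survival of classical and quantum particles in the presence of traps. *J. Stat. Phys.* **154** (2014).

[LCW24] B. Li, C. Chen and Z. Wang, Universal non-Hermitian transport in disordered systems. arXiv:2411.19905.

[L24] S. Longhi, Lifshitz tail states in non-Hermitian disordered photonic lattices. arXiv:2412.09106.

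[P89] P. E. Parris, One-dimensional trapping kinetics at zero temperature. *Phys. Rev. Lett.* **62** (1989).

[P91] P. E. Parris, Quantum and stochastic aspects of low-temperature trapping and reaction dynamics. *J. Stat. Phys.* **65** (1991).

[St93] E. M. Stein, *Harmonic Analysis*. Princeton University Press (1993).

[S98] A.-S. Sznitman, *Brownian Motion, Obstacles and Random Media*. Springer (1998).

[TT19] Y. Tadano and K. Taira, Uniform bounds of discrete Birman–Schwinger operators. *Trans. Amer. Math. Soc.* **372** (2019).

[WKLS21] S. Weidemann, M. Kremer, S. Longhi and A. Szameit, Coexistence of dynamical delocalization and spectral localization through stochastic dissipation. *Nat. Photonics* **15** (2021).
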